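# The Snowblower Problem by Depth-First Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** The snowblower problem asks for a shortest tour that throws all the snow off a polygon without ever piling it deeper than $D$. Arkin, Bender, Mitchell and Polishchuk gave constant-factor approximation algorithms under three rules for the direction of the throw. We give a short proof of their result for all three rules and all $D\ge2$. The snowblower makes one lap around the polygon, traverses a shortest-path forest depth-first, and unloads at regular intervals. The shape of the forest plays no role. The factors obtained are at most 4, 10 and 26, where the original ones are at least 6, 10 and 82.

## 1 Introduction

Someone facing a wide driveway with a small snowblower might go once around the edge and then work inward, driving a growing pile ahead of the machine and taking it to the nearest edge whenever it gets tall. **Is this everyday strategy within a constant factor of optimal?**

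The setting for this question is the *snowblower problem* (SBP) of Arkin, Bender, Mitchell and Polishchuk [1]. A polygon $P$ is covered with snow of depth 1. The machine throws the snow it meets onto an adjacent spot. The depth in $P$ may never exceed an integer $D\ge2$, and snow thrown out of $P$ is gone. A throw may go in any direction in the *default* model, in any direction but backward in the *adjustable-throw* model, and only to the right in the *fixed-throw* model.

**Results.** We show that the answer is yes, and thereby reprove the main result of [1], the approximation theorems for the three models. The hypotheses are the same, and for every $D$ the factors are no larger (Table 1).

| Model | Factor in [1] | Factor here | Ref. |
|---|---|---|---|
| Default | 6 for $D=2,3$; 8 for $D\ge4$ | $4$ | Theorem 1 |
| Adjustable throw | $4+3D/\lfloor D/2\rfloor\ \ge10$ | $6+2D/(D-1)\ \le10$ | Theorem 2 |
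| Fixed throw | $34+24D/\lfloor D/2\rfloor\ \ge82$ | $10+8D/(D-1)\ \le26$ | Theorem 3 |

*Table 1. The original and the new guarantees.*

**Related Work.** The proof in [1] divides $P$ into Voronoi cells and uses tie-breaking rules to make every cell a "line" or a "comb". It clears these with two separately analyzed operations, and then emulates both operations in each restricted model. For fixed throws this involves cases for the orientation of the line and the shape of the nearby boundary. Tang [6] saves moves by reordering the passes, keeping the same decomposition. Our proof needs no tie-breaking, no classification of cells and no cases for orientation.

From [1] we take the two lower bounds, the plan of visiting trees in their order along the boundary, and the use of a lane two pixels wide when throws are restricted. The "brush" of [1] is already a depth-first search with a capacity, applied to a partly cleared comb. Our rule for when to unload is the iterated tour partitioning of Haimovich and Rinnooy Kan [4]; see Li and Simchi-Levi [5] for several depots. Trees of disjoint $2\times2$ blocks were used for robot coverage by Gabriely and Rimon [3]. Our blocks overlap, so that each adds at most two pixels.

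**Notation.** As in [1], $P$ is a simple polygon made of $n$ unit *pixels*, and "polynomial" means polynomial in $n$. We identify pixels with their centers. The plane graph $G$ joins the pixels of $P$ that share a side, and, again as in [1], it has no articulation vertex. A *boundary pixel* is one of degree less than four. The tour starts and ends at a boundary pixel $g$, the *garage*; whether $g$ is initially covered will not matter. We assume $n\ge3$, since smaller domains are trivial.

In a *move*, the snowblower steps to an adjacent pixel $u\in P$ and throws all the snow on $u$, if any, to one of the four neighbors of $u$. Throw directions are relative to the direction of the step. The cost of a tour is its number of moves, and OPT is the least cost of a tour that clears $P$. We write $\delta(p)$ for the $L_1$ distance from $p$ to the nearest pixel outside $P$, so boundary pixels have $\delta=1$.

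**Algorithms Overview.** After a lap along the boundary, we traverse a forest of shortest paths to the outside. Depth-first order ensures that the way out is always clear. The traversal is charged to the number of pixels, and the trips out are charged to their distances from the boundary. The nodes of the forest are pixels in the default model and $2\times2$ blocks in the other two.

## 2 Preliminaries

**The Rim.** Every face of a 2-connected plane graph is bounded by a cycle [2, Section 4.2]. The *rim* is the cycle bounding the outer face of $G$, directed counterclockwise. Let $r$ be its length, and call the other $n-r$ pixels *inner*.

A *square* is a 4-cycle of the infinite grid. It is a *block* if all four of its pixels belong to $P$. Since $P$ has no holes, the blocks are exactly the squares inside the rim. In particular, inner pixels have degree four, so all boundary pixels are on the rim.

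By Pick's formula, a simple lattice polygon with $I$ interior and $B$ boundary lattice points has area $I+B/2-1$. Applied to the rim, it shows that the number $N$ of blocks satisfies
$$N+r/2=n-1. \tag{1}$$

**Lemma 1.** *Let $v,u,w$ be consecutive on the rim, and let the snowblower move $v\to u\to w$, throwing to the right. Either the first throw lands outside $P$, or it lands on $w$ and the second lands outside $P$. In the latter case $u$ is not a boundary pixel.*

*Proof.* Let $v',u'$ be the pixels to the right of $v,u$ when facing from $v$ to $u$. If $u'\notin P$, the first throw lands outside. Suppose $u'\in P$. The square $vuu'v'$ is outside the rim, so it is not a block, and hence $v'\notin P$. The edge $uu'$ borders the outer face, so $u'=w$, and the second throw lands on $v'$. The rim turns right at $u$, so the other three squares at $u$ are blocks and $u$ has degree four. ∎

Thus rim pixels have $\delta\le2$. Moreover, one lap from $g$ to $g$, throwing to the right, clears the rim without disturbing an inner pixel or exceeding depth 2. This *first lap* is legal in all three models, and all our tours begin with it.

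**Lower Bounds.** These are the two bounds of [1].

**Lemma 2.** *$\mathrm{OPT}\ge n$ and $\mathrm{OPT}\ge\frac1D\sum_{p\text{ inner}}\delta(p)$.*

*Proof.* The tour steps onto every pixel. The unit of snow that starts on $p$ is thrown at least $\delta(p)$ times, and one move throws at most $D$ units. ∎

**Marking.** The averaging argument of [4] tells us where to unload.

**Lemma 3.** *Given an ordering of the inner pixels and an integer $k\ge1$, we can mark pixels in polynomial time so that any $k$ consecutive pixels include a marked one, and*
$$\sum_{p\text{ marked}}\delta(p)\le\frac Dk\,\mathrm{OPT}.$$

*Proof.* Divide the pixels into $k$ classes by their position modulo $k$. Mark the class with the least sum of $\delta$, which may be empty, and apply Lemma 2. ∎

**Pushing.** The snowblower *pushes* along a walk if it always throws onto the next pixel of the walk. This gathers all the snow it meets into one pile. On stepping onto a boundary pixel, it can throw the pile out of $P$ instead. Pushing is always legal in the default model. It calls for a backward throw only when the walk makes a U-turn with a nonempty pile.

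## 3 Approximation Algorithm for the Default Model

**The Forest.** Every pixel with $\delta\ge2$ chooses as its *parent* any neighbor whose $\delta$ is smaller by one. The edges from the inner pixels to their parents form a forest with roots on the rim. Let $W$ be the walk that goes once around the rim from $g$, traversing each tree depth-first on reaching its root. Its length is $r+2(n-r)$.

**Clearing the Domain.** Order the inner pixels by their first appearance in $W$, and mark them by Lemma 3 with $k=D$. After the first lap, push along $W$. On first reaching a marked pixel $p$, make a detour: push from parent to parent until a boundary pixel is reached, throw the pile out, and walk back to $p$. At the end of $W$, throw the last pile out from $g$.

**Theorem 1.** *In the default model, the SBP has a polynomial-time 4-approximation algorithm.*

*Proof.* The detour from $p$ passes through the ancestors of $p$ in its tree, which have already been visited. Since the root has $\delta\le2$, the detour uses at most one further pixel, and that pixel is on the rim. So detours pick up no additional snow. Each pile therefore comes from at most $D-1$ unmarked pixels and at most one marked pixel, and the tour is feasible. It clears $P$ at cost
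$$r+\bigl(r+2(n-r)\bigr)+\sum_{p\text{ marked}}2(\delta(p)-1)\ \le\ 2n+2\,\mathrm{OPT}\ \le\ 4\,\mathrm{OPT}.\qquad∎$$

## 4 Other Models

Without backward throws, the snowblower needs room to turn a pile around. A block provides that room, so we repeat the construction with blocks in place of pixels. One schedule will serve both restricted models.

**The Forest.** Two squares are *adjacent* if they share an edge. The *height* $h(F)$ of a square $F$ is its distance, under this adjacency, to the nearest square that is not a block. Sliding $F$ along a shortest path from one of its pixels to the outside shows that
$$h(F)\le\delta(p)\qquad\text{for every pixel }p\text{ of }F. \tag{2}$$

Every block chooses as its *parent* any adjacent square whose height is smaller by one. The edge they share is the block's *door*, and the opposite edge is its *far edge* (Figure 1). The blocks form a forest whose *roots* are the blocks of height 1. The door of a root is an edge of the rim.

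```
   x' ------> y'     far edge
   ^          |
   |    F     |
   |          v
   x  - - - - y      door
        A
```

*Figure 1. A block $F$ and its parent $A$. If $F$ is a root, the rim runs from $x$ to $y$.*

**The Schedule.** After the first lap, go around the rim a second time. On reaching the tail of an edge that is the door of a root, traverse that root's tree depth-first. The traversal consists of three operations, which we implement below.

- *Open* $F$, when it is first reached: come in from its parent, or from the rim if $F$ is a root, and add the snow of $F$ to the pile.
- *Unload* at $F$: take the pile out of $P$ and come back to $F$.
- *Close* $F$, when its children are done: return to its parent. If $F$ is a root, throw the pile out instead and stop on the door, from which the lap resumes.

An inner pixel is *owned* by the first block containing it to be opened. A door lies on the rim or in an earlier block, so each block owns at most two pixels. Order the inner pixels by the opening times of their owners, and mark them by Lemma 3 with $k=D-1$. We unload immediately after opening $F$ if and only if $F$ owns a marked pixel. Cutting the schedule after each unloading divides it into *stages*.

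**Lemma 4.** *Let $a\ge4$, and suppose that the operations are implemented so that:*

1. *in each stage, every pixel of $P$ stepped on or thrown onto lies on the rim or in a block opened by the end of that stage;*
2. *after an unloading, and after a root is closed, the rim and all opened blocks are clear;*
3. *opening and closing a block cost at most $a$ together, and unloading at $F$ costs at most $b\,h(F)$.*

*Then the tour is feasible and clears $P$ at cost at most $\bigl(a+\frac{bD}{D-1}\bigr)\mathrm{OPT}$.*

*Proof.* By conditions 1 and 2, a stage touches only the snow of pixels owned by the blocks opened in that stage. Apart from the last one, these blocks together own a run of consecutive unmarked pixels, hence at most $D-2$ pixels. The last one owns at most two. So no depth exceeds $D$. Every inner pixel lies in a block, so $P$ ends up clear.

By (2), an unloading caused by a marked pixel $p$ costs at most $b\,\delta(p)$. By (1), $2r+aN\le an$. The total cost is therefore at most
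$$2r+aN+b\sum_{p\text{ marked}}\delta(p)\ \le\ a\,\mathrm{OPT}+\frac{bD}{D-1}\,\mathrm{OPT}.\qquad∎$$

### Adjustable Throw Direction

Here the snowblower pushes throughout, so we need only describe a walk that makes no U-turn with a nonempty pile. To *circle* a block is to go around it in a direction that does not begin with a U-turn. From any pixel of the block, at least one of the two directions qualifies. The next lemma supplies the way out.

**Lemma 5.** *For a block $F$ of height $h$ there is a path $q_h,\dots,q_1,q_0$ such that $q_h$ is on the door of $F$, $q_{h-1}\notin F$ and $q_0\notin P$, and the pixels $q_h,\dots,q_1$ lie in $F$ and its ancestor blocks.*

*Proof.* Let $F=F_h,\dots,F_0$ be the chain of parents. Some corner $q_0$ of $F_0$ is outside $P$. Let $q_i$ be the corresponding corner of $F_i$, so that the $q_i$ form a translate of the chain. Since $\delta(q_{h-1})\le h-1$, inequality (2) gives $q_{h-1}\notin F$. Thus a step from $q_h$ in the direction of the parent leaves $F$, which means that $q_h$ is on the door. ∎

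**Theorem 2.** *In the adjustable-throw model, the SBP has a polynomial-time $\bigl(6+\frac{2D}{D-1}\bigr)$-approximation algorithm.*

*Proof.* We implement the operations for a block $F$ of height $h$, using the path of Lemma 5.

*Open.* The aim is to traverse the far edge. If the snowblower is already on the door, as it is when $F$ is a root, circling $F$ does this within 3 moves. Otherwise it circles the parent until it reaches the door, which takes at most 2 moves. It then steps straight on to the far edge and traverses it, for at most 4 moves in all.

*Unload.* The far edge has just been traversed, so circling reaches $q_h$ within 2 moves. Follow the path to $q_1$; this does not begin with a U-turn, because $q_{h-1}\notin F$. Throw the pile onto $q_0$ and walk back to $q_h$ over clear pixels. The cost is at most $2+2(h-1)=2h$.

*Close.* If $F$ is not a root, circle it until the snowblower is on the door, and hence in the parent. This takes at most 2 moves. If $F$ is a root, circle it until the snowblower is on $q_1$, and aim the last throw at $q_0$. This takes at most 3 moves and ends on the door.

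The walk stays within the rim and the opened blocks, and it passes over the far edge of every opened block. This gives conditions 1 and 2 of Lemma 4. Opening and closing cost at most $3+3$ for a root and $4+2$ for any other block. So the lemma applies with $a=6$ and $b=2$. ∎

### Fixed Throw Direction

When the snowblower goes clockwise around a block, the pixel on its right is always the next pixel of the block. So it pushes the pile around the block while throwing only to the right.

Say that the snowblower is *docked* at a block if it stands in that block, and all the snow on the rim and the opened blocks lies on the next pixel clockwise. This pile may be empty. Clockwise moves keep the snowblower docked, and bring it to any pixel of the block within 3 moves.

**Lemma 6.** *Suppose that all throws are to the right.*

*(a) A snowblower docked at a block $A$ can dock at any adjacent block $F$, adding the snow of $F$ to the pile, within 5 moves.*

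*(b) A snowblower docked at a root can throw the pile out of $P$ and stop on the door within 8 moves.*

*Proof.* (a) Label the pixels as in Figure 1, with $xy$ the common edge, directed clockwise around $A$. Go clockwise to $x$, so that the pile is on $y$. Then move $x\to x'\to y'$. The first of these two moves throws onto $y'$ and the second onto $y$, which follows $y'$ clockwise in $F$.

(b) Label the root as in Figure 1. Go clockwise to $y'$, so that the pile is on $y$. Walk $y'\to x'\to x$ over clear pixels. Take two steps along the rim, which removes the pile by Lemma 1, and step back to $y$. The cost is at most $3+2+2+1$. ∎

**Theorem 3.** *In the fixed-throw model, the SBP has a polynomial-time $\bigl(10+\frac{8D}{D-1}\bigr)$-approximation algorithm.*

*Proof.* During the traversal of a tree we keep the snowblower docked at the current block. A root is opened by the two moves $x\to x'\to y'$ and closed by Lemma 6(b). Any other block is both opened and closed by Lemma 6(a). In either case the two operations cost at most 10 together.

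To unload at a block $F$ of height $h$, go to the root by $h-1$ applications of Lemma 6(a), and then apply Lemma 6(b). All opened blocks are now clear. Each pixel of a block lies in or next to each adjacent block, so at most $h-1$ moves lead back to $F$. There the snowblower is docked with an empty pile. The cost is at most
$$5(h-1)+8+(h-1)=6h+2\le8h.$$

These operations touch no pixel of $P$ beyond the rim and the opened blocks, and Lemma 6(b) leaves all of these clear. So Lemma 4 applies with $a=10$ and $b=8$. ∎

## 5 Extensions

**Nonuniform Depth of Snow.** Suppose that every pixel starts with between 1 and $s$ whole units of snow, where $2s\le D$. The first lap is still feasible. In Lemmas 2 and 3, list the units of snow instead of the pixels, and unload after each pixel or block that contributes a marked unit. A pixel contributes at most $s$ units and a block at most $2s$. So we may take $k=D-s+1$ in Section 3 and $k=D-2s+1$ in Section 4. The three factors become
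$$2+\frac{2D}{D-s+1},\qquad 6+\frac{2D}{D-2s+1},\qquad 10+\frac{8D}{D-2s+1}.$$

**Open Problems.** We do not know whether our analysis is tight. The hypotheses on $P$ were used only to obtain a rim whose inside is tiled by blocks. It would be interesting to find an equally short argument, with explicit factors, for the domains with holes or articulation vertices discussed in [1].
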